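\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\be}{\hat{\bf e}}

\begin{document}

\title{Active exterior cloaking as a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An active exterior cloak is a finite array of multipole sources whose field cancels a given time harmonic wave in a bounded region and vanishes far away. Norris, Amirkulova and Parnell found the amplitudes in two dimensions as explicit Bessel series. A short proof of their theorem is given which needs no Green's representation theorem, no decomposition into plane waves and no large-order estimates of Bessel functions. One consequence of Bessel's equation is applied twice, about a source and about the observation point. It shows that each source radiates the incident wave times a subtended angle, plus two end-point terms. Around the cloak the end-point terms cancel and the angles add up to $-2\pi$ or $0$. The same formula determines what happens on the boundary of the cloaked region.
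\end{abstract}

\section{Introduction}\label{sec1}

An object can be hidden from a known wave by placing it where that wave has been cancelled. A passive cloak creates such a quiet zone with a specially designed material, and an active cloak does so with sources. The active cloak is called \emph{exterior} when a few sources outside the quiet zone suffice, so that the object need not be enclosed.

Miller \cite{Miller} used monopoles and dipoles spread over a closed surface. Exterior cloaks were introduced by Guevara Vasquez, Milton and Onofrei \cite{GMO09}. In \cite{GMO11} they started from Green's representation theorem, moved each piece of the boundary to a single point by Graf's addition theorem, and obtained the multipole amplitudes as line integrals. Norris, Amirkulova and Parnell \cite{NAP} evaluated these integrals on circular arcs, first for plane waves and then by superposition. Their main result, \cite[Theorem 2]{NAP}, is a series for the amplitudes together with the regions where the total field and the source field vanish. Versions for elastic solids \cite{NAP14}, thin plates \cite{FPN} and three dimensions \cite{YSP} followed. Cassier et al.\ \cite{CDGG} extended the integral form to complex wavenumbers and bounded the truncation error. Every derivation of the series known to us obtains the cloaking property from the representation theorem.

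Here we show that the representation theorem can be dispensed with, because the calculation that produces the series already proves the cloaking property. Each term of the series is the increment of an explicit primitive. That primitive is valid along any path and about any centre. Moving the centre from the source to the observation point makes the sum over the sources telescope.

The ingredients have antecedents. The integrand and the integral formula \eqref{bint} below are those of \cite{GMO11,NAP}. Re-expansion of the incident wave about each source is standard, and appears for instance in \cite{YSP}. The primitive is a form of Lommel's integral \cite[\S5.11]{Watson}. The splitting of a wave into a geometrical part and edge contributions goes back to Maggi and Rubinowicz, see \cite{Rub,MW}, and is treated with differential forms in \cite{ZD}. Our contribution is the use of one primitive for both halves of the theorem.

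The problem and the results are stated in \S\ref{sec2}. The proof occupies \S\ref{sec31} and \S\ref{sec32}, and boundary points are added in \S\ref{sec33}. An example is worked out in \S\ref{sec4}. The argument is compared with earlier ones in \S\ref{sec5}, and \S\ref{sec6} concludes.

\section{The problem and its solution}\label{sec2}

\subsection{Problem overview}

Let $\be(\phi)=(\cos\phi,\sin\phi)$. For $m=1,\dots,M$, the source at $\bx_m\in\mathbb R^2$ is assigned the closed disc $D_m=\{|\bx-\bx_m|\le a_m\}$ and the arc
\[
\pa C_m=\big\{\bx_m+a_m\be(\phi):\ \phi_1^{(m)}\le\phi\le\phi_2^{(m)}\big\},
\]
which runs from $\by_1^{(m)}$ to $\by_2^{(m)}$ as $\phi$ increases. These end points are called \emph{vertices}. As in \cite{NAP}, the arcs join to form a simple closed curve whose interior $C$ lies outside all the discs. Neighbouring circles may cross or touch. Put $R=C\cup D_1\cup\dots\cup D_M$.

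Each arc has its own disc on the left, and therefore $C$ on the right. Hence the arcs go round $C$ clockwise, and every vertex ends one arc and begins another.

\subsection{Basic equations}

All fields satisfy the Helmholtz equation $\nabla^2u+k^2u=0$, $k>0$, away from the sources. Write $H_n=H_n^{(1)}$ and
\[
U_n^\pm(\bx)=J_n(k|\bx|)e^{\pm in\arg\bx},\qquad
V_n^\pm(\bx)=H_n(k|\bx|)e^{\pm in\arg\bx},\qquad V_0=V_0^\pm .
\]
The incident wave $u_i$ is any solution in the whole plane (see \S\ref{sec52} for a weaker assumption). It and the source field $u_d$ are written
\begin{equation}\label{fields}
u_i=\sum_n A_nU_n^+(\bx),\qquad
u_d=\sum_{m=1}^M u_m,\qquad
u_m=\sum_l b_{m,l}V_l^+(\bx-\bx_m).
\end{equation}
Sums without limits run over $\mathbb Z$.

A solution $u$ in an open disc centred at $\bz$ has the expansion
\begin{equation}\label{local}
u(\by)=\sum_q c_q(\bz)\,U_q^+(\by-\bz),\qquad c_0(\bz)=u(\bz).
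\end{equation}
Indeed, let $Q_t$ be rotation through the angle $t$. The $q$th Fourier coefficient in $t$ of $u(\bz+Q_t(\by-\bz))$ is a smooth solution with angular dependence $e^{iq\phi}$, hence a multiple of $U_q^+(\by-\bz)$. Since they are Fourier coefficients of a smooth function, the terms of \eqref{local} and their $\by$-derivatives decay faster than any power of $q$, uniformly on compact subsets of the disc. This justifies all termwise differentiation and integration below.

Graf's addition theorem \cite[eq.\ (9.1.79)]{AS} gives the coefficients in two cases:
\begin{subequations}
\begin{align}
U_n^+(\by)&=\sum_p U_{n+p}^+(\bz)\,U_{-p}^+(\by-\bz),\label{grafU}\\
V_0(\by-\bx)&=\sum_l V_l^+(\bx-\bz)\,U_l^-(\by-\bz),\qquad |\by-\bz|<|\bx-\bz|.\label{grafV}
\end{align}
\end{subequations}
Both have the form \eqref{local}, because $J_{-l}=(-1)^lJ_l$. We also use the Wronskian \cite[eq.\ (9.1.16)]{AS}
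\begin{equation}\label{wron}
t\,\big[J_0(t)H_0'(t)-J_0'(t)H_0(t)\big]=2i/\pi .
\end{equation}

\subsection{Summary of main results}

The amplitudes of \cite{NAP} are $b_{m,l}=\sum_n b_{m,ln}A_n$, where
\begin{equation}\label{amp}
\begin{split}
b_{m,ln}=\frac{ka_m}{4}\sum_{p\ne-l}U_{n+p}^+(\bx_m)\,\frac{(-1)^p}{l+p}\,
&\big[J_p(ka_m)J_l'(ka_m)-J_p'(ka_m)J_l(ka_m)\big]\\
&\times\big[e^{-i(l+p)\phi_2^{(m)}}-e^{-i(l+p)\phi_1^{(m)}}\big].
\end{split}
\end{equation}
The term $p=-l$ is assigned the value zero in \cite{NAP}. Our first theorem describes the field of a single source with these amplitudes. The second is the cloaking theorem of \cite{NAP}.

\begin{thm}\label{thm1}
For $\bx\notin D_m$ the series for $u_m$ converges absolutely, and
\begin{equation}\label{single}
u_m(\bx)=\frac{\Theta_m(\bx)}{2\pi}\,u_i(\bx)+P\big(\bx,\by_2^{(m)}\big)-P\big(\bx,\by_1^{(m)}\big).
\end{equation}
Here $\Theta_m(\bx)$ is the change in $\arg(\by-\bx)$ as $\by$ runs along $\pa C_m$. The function $P$ does not depend on $m$: with $\by-\bx=\rho\,\be(\theta)$ and $c_q(\bx)$ the coefficients \eqref{local} of $u_i$,
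\begin{equation}\label{P}
P(\bx,\by)=-\frac{k\rho}{4}\sum_{q\ne0}c_q(\bx)\big[J_q(k\rho)H_0'(k\rho)-J_q'(k\rho)H_0(k\rho)\big]\frac{e^{iq\theta}}{q}.
\end{equation}
\end{thm}

\begin{thm}[Norris, Amirkulova and Parnell]\label{thm2}
With the amplitudes \eqref{amp},
\[
u_i+u_d=0\quad\text{in } C,\qquad\qquad u_d=0\quad\text{in }\mathbb R^2\setminus R .
\]
\end{thm}

The cloaked region is described as closed in \cite{NAP}, although the proof there needs $|\bx-\bx_m|>a_m$ and so covers the open set $C$. We show in \S\ref{sec33} that $u_i+u_d=0$ also holds on $\pa C$ away from the vertices, and in \S\ref{sec4} that the vertices cannot be included.

\section{Proofs of Theorems 1 and 2}\label{sec3}

\subsection{Theorem 1: The field of one source}\label{sec31}

For functions $u,v$ of $\by=(y_1,y_2)$, define the bilinear differential $\Omega(u,v)$ by
\begin{align*}
4i\,\Omega(u,v)&=(u\,\pa_1v-v\,\pa_1u)\,\dd y_2-(u\,\pa_2v-v\,\pa_2u)\,\dd y_1\\
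&=r\,(u\,\pa_rv-v\,\pa_ru)\,\dd\phi-(u\,\pa_\phi v-v\,\pa_\phi u)\,\frac{\dd r}{r}.
\end{align*}
The second line holds in polar coordinates $(r,\phi)$ about \emph{any} centre.

\begin{lem}
Let $u=J_q(kr)e^{iq\phi}$ and $v=Z_l(kr)e^{-il\phi}$, where $Z_l$ is $J_l$ or $H_l$. Put $W(r)=kr\,(J_qZ_l'-J_q'Z_l)$, all cylinder functions being evaluated at $kr$. Then, for $r>0$,
\begin{align}
4i\,\Omega(u,v)&=e^{i(q-l)\phi}\Big[W\,\dd\phi+i(q+l)J_qZ_l\,\frac{\dd r}{r}\Big],\label{mode}\\
\Omega(u,v)&=\dd\Big[\frac{W\,e^{i(q-l)\phi}}{4(l-q)}\Big]\qquad\text{if } q\ne l.\label{prim}
\end{align}
\end{lem}

\begin{proof}
Substitution gives \eqref{mode}. Bessel's equation gives $r\,\dd W/\dd r=(l^2-q^2)J_qZ_l$, so the right side of \eqref{prim}, multiplied by $4i$, equals that of \eqref{mode}.
\end{proof}

\noindent\emph{Centre at the source.}
Apply the Lemma about $\bx_m$ with $Z_l=J_l$ and $q=-p$, and integrate along $\pa C_m$. For $p\neq-l$, eq.\ \eqref{prim} gives exactly the factor that multiplies $U_{n+p}^+(\bx_m)$ in \eqref{amp}. For $p=-l$, eq.\ \eqref{mode} gives zero, since $W=0$ and $r$ is constant on the arc. Hence, by \eqref{grafU},
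\begin{equation}\label{bint}
b_{m,ln}=\int_{\pa C_m}\Omega\big(U_n^+,\,U_l^-(\,\cdot-\bx_m)\big).
\end{equation}
Multiply by $A_n$ and sum over $n$. Then multiply by $V_l^+(\bx-\bx_m)$ and sum over $l$, using \eqref{grafV}, which applies because $|\bx-\bx_m|>a_m$. Both sums converge absolutely, and
\begin{equation}\label{uint}
u_m(\bx)=\int_{\pa C_m}\Omega\big(u_i,\,V_0(\,\cdot-\bx)\big).
\end{equation}

\noindent\emph{Centre at the observation point.}
In polar coordinates $(\rho,\theta)$ about $\bx$, the two arguments of $\Omega$ in \eqref{uint} are $\sum_qc_q(\bx)J_q(k\rho)e^{iq\theta}$ and $H_0(k\rho)$. Apply the Lemma with $l=0$ and $Z_0=H_0$. By \eqref{mode} and \eqref{wron}, the term $q=0$ contributes $u_i(\bx)\,\dd\theta/2\pi$ to the integrand. By \eqref{prim}, the other terms contribute $\dd_\by P(\bx,\by)$. Integration along the arc gives \eqref{single}.\hfill$\square$

\subsection{Theorem 2: Summing over the sources}\label{sec32}

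Let $\bx$ lie outside all the discs, and add \eqref{single} over $m$. Every vertex ends one arc and begins another, so the $P$ terms cancel:
\begin{equation}\label{total}
u_d(\bx)=\frac{u_i(\bx)}{2\pi}\sum_{m=1}^M\Theta_m(\bx).
\end{equation}
The sum is the change in $\arg(\by-\bx)$ over one clockwise circuit of $\pa C$. It equals $-2\pi$ if $\bx\in C$ and $0$ if $\bx\notin R$.\hfill$\square$

\subsection{Points on the boundary}\label{sec33}

This supplement is not needed for \S\ref{sec32}. On the circle $|\bx-\bx_m|=a_m$ the series for $u_m$ is a Fourier series, and we sum it symmetrically, as in the truncations of \cite{NAP}. We use Dini's test \cite[Ch.\ II, \S6]{Zyg}: the symmetric partial sums of an integrable periodic function $f$ converge at $\phi$ to $s$ if $\int_0^\pi|f(\phi+t)+f(\phi-t)-2s|\,\dd t/t<\infty$.

Let $F_m$ denote the right side of \eqref{single}. The function
\[
w(\bx,\by)=\frac1{2\pi}\int_0^{2\pi}(t-\pi)\,u_i\big(\bx+Q_t(\by-\bx)\big)\,\dd t
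=\sum_{q\neq0}c_q(\bx)J_q(k\rho)\frac{e^{iq\theta}}{iq}
\]
is smooth and vanishes for $\bx=\by$. By \eqref{P},
\[
4iP=\rho\,\big[w\,\pa_\rho H_0(k\rho)-H_0(k\rho)\,\pa_\rho w\big],
\]
where $\pa_\rho$ acts on $\by$. So $P$ is smooth for $\bx\ne\by$ and is $O(\rho|\log\rho|)$ as $\rho\to0$. Also, outside $D_m$, the angle $\Theta_m$ is the principal argument of $(\by_2^{(m)}-\bx)/(\by_1^{(m)}-\bx)$ in complex notation. This is bounded, and smooth off the chord joining the two end points. Therefore $F_m$ is bounded near the circle, and extends smoothly across it except at those end points.

By Theorem \ref{thm1}, the Fourier coefficients of $F_m$ on $|\bx-\bx_m|=r>a_m$ are $b_{m,l}H_l(kr)$. By bounded convergence this remains true for $r=a_m$. Dini's test then shows that the series for $u_m$ converges to $F_m$ on the circle, away from the two end points.

Now let $\bx\in\pa C$ be a point other than a vertex. It is a limit of points of $C$, every $F_m$ is continuous at $\bx$, and $u_m(\bx)=F_m(\bx)$ for every $m$. Hence $u_i(\bx)+u_d(\bx)=0$.

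\section{An example}\label{sec4}

Take four unit circles centred at $(\pm1,\pm1)$. Up to rotation and scale, this is the configuration with $M=4$ computed in \cite[\S4]{NAP}. The region $C$ has cusps at $(\pm1,0)$ and $(0,\pm1)$. At the origin each $\Theta_m$ is $-\pi/2$, so that $u_d=-u_i$.

Consider instead the vertex $\bx=(1,0)$. The two arcs that do not contain it have $\Theta_m=-\pi/4$. On each of the two circles through it, the inscribed angle theorem gives $\Theta_m=-3\pi/4$ along $\pa C_m$ and $\Theta_m=\pi/4$ along the rest of the circle. By Dini's test the series takes the mean of the one-sided limits, which again corresponds to $-\pi/4$. The $P$ terms cancel as before, with $P(\bx,\bx)=0$. The angles thus add up to $-\pi$, and
\[
u_i(\bx)+u_d(\bx)=\tfrac12\,u_i(\bx).
\]
For a plane wave this is not zero, so the exclusion of the vertices is necessary.

\section{Discussion}\label{sec5}

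\subsection{Comparison with earlier proofs}

The most economical proof that we can assemble from the literature has three parts.
\begin{enumerate}
\item[(i)] Green's representation theorem, inside and outside $C$. Its usual proof applies the divergence theorem with a small disc removed, and takes a limit at the singularity of $H_0$. It is used for $C^2$ boundaries in \cite{GMO11} and for Lipschitz boundaries in \cite{CDGG}, so cusps call for a further, admittedly easy, step.
\item[(ii)] Graf's expansion of the kernel and of its normal derivative. In \cite{GMO11,CDGG} this is justified by large-order estimates of $J_n$, $J_n'$ and $H_n$.
\item[(iii)] Evaluation of the integrals over the arcs, either through plane waves \cite{NAP} or by re-expanding the incident wave.
\end{enumerate}
The present proof keeps the short form of (iii), and in (ii) it needs only the decay of Fourier coefficients. Part (i) is replaced by a second use of the identity behind (iii). Equations \eqref{uint} and \eqref{total} do imply Green's formula for $u_i$, but as a consequence and not as an input. The only fact used about the region is the winding number of its boundary. The linear conditions on the amplitudes in \cite[Theorem 1]{NAP} play no part.

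\subsection{More general incident waves and wavenumbers}\label{sec52}

Suppose that $u_i$ is a solution only in an open disc about the origin containing $C\cup\pa C$, as for a distant point source. Equation \eqref{uint} still holds, because it uses the expansion of $u_i$ only on the arcs. It also shows that $u_d(\bx)$ is the sum of the source fields belonging to the modes $A_nU_n^+$. Applying Theorem \ref{thm2} to each mode gives the same conclusions in $C$ and outside $R$.

No step uses the fact that $k$ is real. The Wronskian and Graf's theorem hold for all $k\in\mathbb C\setminus(-\infty,0]$, see \cite[\S2]{CDGG} for the latter, and so do Theorems \ref{thm1} and \ref{thm2}. In particular, \eqref{bint} confirms the conjecture in \cite[\S3]{CDGG} that the series of \cite{NAP} is valid for complex wavenumbers.

\section{Conclusions}\label{sec6}

The amplitudes of Norris, Amirkulova and Parnell are increments of the primitive \eqref{prim} about each source. The same primitive, taken about the observation point, turns the field of each source into a subtended angle and two end-point terms. Cancellation inside the cloak and the absence of radiation outside it then follow together from a telescoping sum. The cancellation extends to the boundary of the cloaked region except at its vertices, where it can fail.

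\end{document}
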